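\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parg}[thm]{}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ma}{\mathcal}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\w}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Proj}{Proj}

\title[Blow-up models of Fano schemes of two quadrics]
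{Blow-up models of the Fano scheme of linear spaces in a singular intersection of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the scheme of $(m-1)$-planes in an intersection $Z$ of two quadrics in $\pr^{2m+2}$. For $Z$ smooth over $\mathbb{C}$, Araujo and Casagrande matched the $m$-planes in $Z$ with the pseudo-isomorphisms between $G$ and blow-ups of $\pr^{2m}$ at $2m+3$ points. We extend their theorem to every field and to every $Z$ which has isolated singularities and is not a cone. This range is optimal: it consists exactly of those $Z$ for which $G$ is geometrically a normal rational variety of dimension $2m$.

Each $m$-plane realizes $G$, by an explicit formula, as the anticanonical model of the blow-up of $\pr^{2m}$ at $2m+3$ points in almost general position, and every realization comes from a unique $m$-plane. We also prove that $G$ has canonical singularities and the same automorphisms as $Z$.
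\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\noindent Let $Z$ be an intersection of two quadrics in $\pr^{2m+2}$, with $m\geq 1$. This paper relates the scheme of $(m-1)$-planes in $Z$ to blow-ups of $\pr^{2m}$, allowing $Z$ to be singular and the ground field to be arbitrary. Our guide is the case of surfaces.

\begin{parg}\label{surfaces}
Let $Z\subset\pr^4$ be a complex intersection of two quadrics which has isolated singularities and is not a cone. Then $Z$ is a quartic del Pezzo surface with rational double points, and it contains between $1$ and $16$ lines. The projection from a line exhibits $Z$ as the anticanonical model of the blow-up of $\pr^2$ at five points. These points may be infinitely near, and three of them, but never four, may be collinear. See \cite[\S 8.6]{Dol}, and \cite{CT} for non-closed fields.
\end{parg}

To formulate this in higher dimension, fix a field $k$ and set $n=2m$.

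\begin{parg}[$G$]
Let $V$ be a $k$-vector space of dimension $n+3$, and let $Z\subset\pr(V)$ be the zero scheme of two quadratic forms. We write $G\subset\Gr(m,V)$ for the Fano scheme of $(m-1)$-planes in $Z$. We call $Z$ \emph{admissible} if, over $\bar k$, it is smooth of dimension $n$ outside a finite set and is not a cone.
\end{parg}

\begin{parg}[$X$]
Let $\Gamma\subset\pr^n$ be a finite subscheme which is \emph{curvilinear}, that is, whose tangent spaces over $\bar k$ have dimension at most one. Let $X$ be the blow-up of $\pr^n$ along $\Gamma$. We say that $\Gamma$ is in \emph{almost general position} if it has length $n+3$ and, over $\bar k$, it meets every hyperplane in length at most $n+1$ and every linear space of codimension two in length at most $n-1$.

Suppose that $G$ is a normal variety. A \emph{blow-up model} of $G$ is a pair $(\Gamma,\rho)$, where $\Gamma\subset\pr^n$ is curvilinear, of any length and in any position, and $\rho\colon G\map\pr^n$ is a birational map which identifies $H^0(G,-jK_G)$ with $H^0(X,-jK_X)$ for all $j\geq0$. Both $\Gamma$ and $\rho$ are to be defined over $k$. Two models are \emph{equivalent} if they differ by an automorphism of $\pr^n$. Every pseudo-isomorphism (isomorphism in codimension one) $G\map X$ gives a blow-up model.
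\end{parg}

For $Z$ smooth over $\mathbb{C}$, the existence of a pseudo-isomorphism follows from the work of Bauer \cite{Bau} and Casagrande \cite{Cas} on parabolic bundles. In this case the two forms can be diagonalized. The sign changes $\sigma_I$ of the coordinates, for $I\subset\{1,\dots,n+3\}$, act transitively on the $2^{n+2}$ $m$-planes in $Z$. Araujo and Casagrande attach to each such plane $M$ a prime divisor $E_M\subset G$, compatibly with this action, and prove the following.

\begin{thm}[{\cite[Theorem 1.5]{AC}}]\label{AC}
Let $Z$ be smooth over $\mathbb{C}$. Each $m$-plane $M\subset Z$ determines a pseudo-isomorphism from $G$ to the blow-up of $\pr^n$ at points $p_1,\dots,p_{n+3}$ of a rational normal curve $C$. The image in $\pr^n$ of $E_{\sigma_i(M)}$ is $p_i$. For $|I|=n-2s\leq n$, the image of $E_{\sigma_I(M)}$ is the join of $\langle p_i\rangle_{i\in I}$ and the secant variety $\Sec_{s-1}(C)$. There are no other pseudo-isomorphisms from $G$ to a blow-up of $\pr^n$ at $n+3$ points.
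\end{thm}

We construct the map attached to $M$ directly from the pencil.

\begin{parg}[$\rho_M$]\label{formula}
Let $Z$ be admissible and let $M\subset Z$ be an $m$-plane, viewed as a subspace of $V$. Let $\pr^1$ parametrize the pencil, and set $S_j=H^0(\pr^1,\cO(j))$. The polar forms of the quadrics give an exact sequence on $\pr^1$,
$$0\to M\otimes\cO(-1)\to (V/M)^*\otimes\cO\to\F\to0 .$$
The space $H^0(\F(m-1))$ has dimension $n+1$, and we take $\pr^n$ to be the space of its hyperplanes. For a general $L\in G$, the linear forms vanishing on $L+M$ form a two-dimensional subspace $N_L\subset H^0(\F)$, and we set
$$\rho_M(L)=S_{m-1}\cdot N_L\subset H^0(\F(m-1)).$$
Let $\Gamma_M$ be the scheme of pairs formed by a quadric of the pencil and an $(m+1)$-plane in that quadric containing $M$. It embeds naturally in $\pr^n$. For $p\in\Gamma_M$, the corresponding $(m+1)$-plane meets $Z$ in $M$ and a residual $m$-plane $M_p$.

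We will see that the locus of those $L\in G$ which meet $M$ has exactly one divisorial component. From now on $E_M$ denotes this component.
\end{parg}

\begin{thm}[Theorems \ref{canonical}, \ref{contraction}, \ref{classification}, Proposition \ref{joins} and Paragraph \ref{descent}]\label{main}
Let $Z$ be admissible, over an arbitrary field $k$. Then $G$ is geometrically a normal Gorenstein Fano variety of dimension $n$ with canonical singularities. For every $m$-plane $M\subset Z$ defined over $k$, the scheme $\Gamma_M$ is in almost general position and $(\Gamma_M,\rho_M)$ is a blow-up model of $G$. Over $\bar k$ it has the following properties.
\begin{enumerate}[(a)]
\item The induced map $X\map G$ is a birational contraction. It contracts the strict transform of one hyperplane for each singular point of $Z$ on $M$, and no other divisor. In particular, it is a pseudo-isomorphism if and only if $Z$ is smooth along $M$.
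\item The divisors contracted by $\rho_M$ are the $E_{M_p}$, for $p\in\Gamma_M$, and the image of $E_{M_p}$ is $p$.
\item If $Z$ is smooth along $M$, then $\Gamma_M$ lies on a rational normal curve $C$, and the $m$-planes $M'\subset Z$ correspond to the subschemes $\Xi\subset\Gamma_M$ of even length. If this length is $n-2s\leq n$, the image of $E_{M'}$ is the join of $\langle\Xi\rangle$ and $\Sec_{s-1}(C)$.
\end{enumerate}
Every blow-up model of $G$ is equivalent to $(\Gamma_M,\rho_M)$ for a unique $m$-plane $M\subset Z$ defined over $k$.
\end{thm}

Neither the class of varieties $Z$ nor the class of schemes $\Gamma$ can be changed.

\begin{thm}[Propositions \ref{sharp} and \ref{gale}]\label{optimal}
If $G_{\bar k}$ is a normal rational variety of dimension $n$, then $Z$ is admissible. Every $\Gamma\subset\pr^n_k$ in almost general position is equal to $\Gamma_M$ for some admissible $Z$ and some $m$-plane $M\subset Z$ over $k$.
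\end{thm}

We record two consequences.

\begin{corollary}[Proposition \ref{count} and Theorem \ref{classification}]\label{number}
Let $Z$ be admissible and $k=\bar k$. For a root $\lambda$ of multiplicity $\mu_\lambda$ of the half-discriminant of the pencil, set $h_\lambda=\mu_\lambda+1$ if the corresponding quadric has a single singular point, and $h_\lambda=2$ otherwise. Then $G$ has exactly $\frac12\prod_\lambda h_\lambda$ blow-up models up to equivalence.
\end{corollary}

\begin{corollary}[Section \ref{isomorphisms}]\label{torelli}
Let $Z$ and $Z'$ be admissible over $k$, with Fano schemes $G$ and $G'$. Every isomorphism $G'\to G$ is induced by a unique projective isomorphism $Z'\to Z$.
\end{corollary}

\noindent For smooth complex $Z$, it is shown in \cite[Corollary 1.7 and Proposition 7.1]{AC} that $G$ determines $Z$, and that the two have the same automorphisms when $Z$ is general.

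The closest result over other fields is due to Ji and Suzuki. For smooth $Z$ in characteristic different from $2$, they prove that $G$ is rational if $Z$ contains an $m$-plane over $k$ \cite[Theorem 1.1]{JS}. The $m$-planes themselves were counted by Wang \cite{Wan} in characteristic different from $2$, when every quadric of the pencil has at most one singular point. Dolgachev and Duncan \cite{DD} studied them for smooth $Z$ in characteristic $2$. For $m=1$, Komyo, Loray and Saito \cite{KLS} relate singular quartic del Pezzo surfaces to irregular parabolic bundles.

Our proof has three parts. First we stratify $G$ by means of spaces of extensions on $\pr^1$, in the spirit of \cite{Bau,Ber}. Then we cover $G$ by open subsets of Hilbert schemes of conic bundles, which bounds the number of crepant divisors over $G$. This refines the birational description of $G$ as a symmetric power in \cite[Theorem 1.3]{JS}. Finally we classify the blow-up models by comparing the number of $m$-planes with a count in the weight lattice of $D_{n+3}$. Theorem \ref{AC} is used only for part (c) of Theorem \ref{main}.

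Section \ref{pencils} compares pairs $(Z,M)$ with finite subschemes of $\pr^n$. Sections \ref{fano} and \ref{singularities} treat the scheme $G$, and Section \ref{blowup} treats the blow-up $X$. Theorem \ref{main} is proved over $\bar k$ in Section \ref{models}, and over $k$ in Section \ref{isomorphisms}.

\medskip

\noindent{\bf Notation and conventions.} The construction in \ref{formula} and the property of being a blow-up model are compatible with field extensions. We therefore assume $k=\bar k$, except in Proposition \ref{gale}(b) and Section \ref{isomorphisms}. The characteristic is arbitrary.

A subspace of $V$ and its projectivization are denoted by the same letter, and $\dim$ refers to the vector space. For a coherent sheaf $\ma{A}$ on $\pr^1$ we set $\PP(\ma{A})=\Proj\Sym\ma{A}$. We write $\pi$ for its projection to $\pr^1$, and $\cO(a,b)$ for $\pi^*\cO(a)\otimes\cO_{\PP(\ma{A})}(b)$. A finite scheme over $\pr^1$ is \emph{horizontal} if $\pi$ embeds it in $\pr^1$. A \emph{birational contraction} is a birational map whose inverse contracts no divisor.

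\section{Intersections of two quadrics containing an $m$-plane}\label{pencils}
\noindent The aim of this section is to show that a pair $(Z,M)$, with $Z$ admissible, carries the same information as a subscheme of $\pr^n$ in almost general position.

\begin{parg}[Singular points]\label{sing}
We index the forms of the pencil linearly by $u\in S_1$, and write $q_u$ for the form and $b_u$ for its polar form. For $\lambda\in\pr^1$ we put $q_\lambda=q_u$, where $u\neq0$ vanishes at $\lambda$. The pencil is also an element $q\in\Sym^2V^*\otimes S_1$. Set
$$\rad q_\lambda=\{v\in V\mid q_\lambda(v)=0,\ b_\lambda(v,\cdot)=0\}.$$
A subspace is \emph{isotropic} if every $q_u$ vanishes on it. Every $Z$ contains an $m$-plane, by specialization from the smooth complex case \cite[Chapter 3]{Rei}.

The singular points of $Z$ are its points lying in some $\rad q_\lambda$, and $Z$ is a cone if and only if some point lies in all of them. Suppose that $Z$ is admissible. Then $\dim\rad q_\lambda\leq2$ for all $\lambda$. Moreover, an isotropic subspace meets every $\rad q_\lambda$ in dimension at most one, and meets the general one trivially.
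\end{parg}

\begin{parg}[Hyperbolic reduction]\label{reduction}
We use hyperbolic reduction as in \cite{ABB,JS}, but also along subspaces through singular points. For $I\subset V$ isotropic, let $\F_I$ be the cokernel of the map
$$\beta_I\colon I\otimes\cO(-1)\to(V/I)^*\otimes\cO$$
given by the polar forms. The kernel of $\beta_I$ at $\lambda$ is $I\cap\rad q_\lambda$. So if $Z$ is admissible, $\beta_I$ is injective and the torsion of $\F_I$ is locally cyclic. In that case $H^0(\F_I)=(V/I)^*$ and $H^0(\F_I(-1))=I$, and the product of $u\in S_1$ and $x\in I$ is $ux=b_u(x,\cdot)$.

The restriction of $q$ to a complement of $I$ gives a section $f_I$ of $(\Sym^2\F_I)(1)$, independent of the complement. Its zero scheme
$$\Sigma_I\subset\PP(\F_I)\subset\pr^1\times\pr(V/I)$$
parametrizes the pairs $(\lambda,\Lambda)$ with $I\subset\Lambda$, $\dim\Lambda/I=1$ and $q_\lambda|_\Lambda=0$. The value $f_{I,\lambda}$ is the form induced by $q_\lambda$ on $I^\perp/I$. Splitting off hyperbolic planes gives
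\begin{equation}\label{rad}
\rad f_{I,\lambda}\cong\rad q_\lambda/(I\cap\rad q_\lambda).
\end{equation}
\end{parg}

Fix an $m$-plane $M$, and set $W=V/M$, $\F=\F_M$, $f=f_M$, $C=\PP(\F)$ and $\Gamma=\Gamma_M=\Sigma_M$. We fix a splitting $V=M\oplus W$. If $\Gamma$ is finite and $p=(\lambda,\Lambda)\in\Gamma$, then $\Lambda\not\subset Z$. Hence $\Lambda\cap Z=M\cup M_p$ for an $m$-plane $M_p$, possibly equal to $M$.

\begin{lemma}\label{curvilinear}
The scheme $Z$ is admissible if and only if $\Gamma$ is finite and curvilinear. In this case the general quadric of the pencil is smooth.
\end{lemma}
\begin{proof}
Assume first that $\Gamma$ is finite, and let $p=(\lambda,\Lambda)\in\Gamma$. A second form of the pencil restricts to $\Lambda$ as $l\cdot l_p$, where $l$ and $l_p$ are equations of $M$ and $M_p$. Thus $T_p\Gamma$ consists of the pairs $(a,v)\in k\oplus V/\Lambda$ with $al_p+b_\lambda(v,\cdot)=0$ in $\Lambda^*$. This linear system is square, and by transposing it we get
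\begin{equation}\label{tangent}
\dim T_p\Gamma=\dim(M_p\cap\rad q_\lambda).
\end{equation}

Let $Z$ be admissible. Then $\F$ has rank one, and $C$ is the union of a section $C_0$ of $\pi$ and finitely many vertical lines. By \eqref{rad}, $f$ does not vanish on a vertical line. Suppose that it vanishes on $C_0$, and write the pencil as $q'+tq''$. By \eqref{rad} over $k(t)$, the radical of $q'+tq''$ contains a nonzero vector $v(t)\in V\otimes k(t)$. Differentiating $(q'+tq'')(v(t))=0$ gives $q''(v(t))=0$. So $v(t)$ is a singular point of $Z$ for general $t$. If it moves we get a curve of singular points, and otherwise $Z$ is a cone. Hence $\Gamma$ is finite, and it is curvilinear by \eqref{tangent}. The general quadric is smooth by \eqref{rad}.

Conversely, let $\Gamma$ be finite and curvilinear. It is cut out in $C$ by an ample divisor, so $\dim C\leq1$. Thus $M\cap\rad q_\lambda$ has dimension at most one, and is zero for general $\lambda$. So $M$ contains finitely many singular points and no vertex. A point $z\in Z\smallsetminus M$ in $\rad q_\lambda$ gives $p=(\lambda,M+z)\in\Gamma$ with $z\in M_p$. By \eqref{tangent} there are finitely many such pairs $(\lambda,z)$. Hence $Z$ is admissible.
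\end{proof}

From now on $Z$ is admissible, except in Proposition \ref{sharp}.

\begin{parg}[The structure of $\Gamma$]\label{types}
Write $\F=\cO(d)\oplus\ma{T}$, where $d\geq0$ and $\ma{T}\cong\cO/(g)$ for some $g\in S_{m+1-d}$. If $a_0,a_1\in S_d$ have no common zero, $\F$ is isomorphic to the cokernel of $(ga_0,ga_1)\colon\cO(-m-1)\to\cO^2$. So $C$ is a curve of type $(m+1,1)$ in $\pr^1\times\pr^1$. It follows that $\omega_C=\cO_C(m-1,-1)$, that $R\pi_*\omega_C=\cO(-2)$, and that $R\pi_*\cO_C(0,b)=\Sym^b\F$ for $b\geq0$.

Let $r_\lambda$ and $c_\lambda$ be the orders at $\lambda$ of $g$ and of $f|_{C_0}\in S_{2d+1}$. The part of $\Gamma$ supported over $\lambda$ has length $\mu_\lambda=2r_\lambda+c_\lambda$, so $\Gamma$ has length $n+3$. Up to sign, the half-discriminant is the value of $q$ on the vector of maximal minors of $\beta_M$. It is therefore proportional to $g^2f|_{C_0}$, and $\mu_\lambda$ is as in Corollary \ref{number}.

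A point $\lambda\in\pi(\Gamma)$ is of one of three types.
\begin{enumerate}[(I)]
\item $r_\lambda=0$. The fiber of $\Gamma$ is one reduced point.
\item $r_\lambda>0$ and the fiber is two reduced points. One of them is off $C_0$, and $\Gamma$ has length $r_\lambda$ there. At the other one $\Gamma$ has length $r_\lambda+c_\lambda$.
\item $r_\lambda>0$ and the fiber is a double point. The only nonempty horizontal subscheme over $\lambda$ is the reduced point, so $c_\lambda\leq1$.
\end{enumerate}
By \eqref{rad}, $\rad q_\lambda$ has dimension one in types I and II, dimension two in type III, and is zero for $\lambda\notin\pi(\Gamma)$. The singular points of $Z$ on $M$ correspond to the points $\lambda$ of types II and III. In every type, $h_\lambda$ is the number of horizontal subschemes of $\Gamma$ supported over $\lambda$, the empty one included.

Finally, $M_p=M$ for $p=(\lambda,\Lambda)$ if and only if $\pr^1\times\{\Lambda\}\subset C$, that is, $d=0$ and $p\in C_0$. When $d=0$ there is exactly one such $p$.
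\end{parg}

Set $P=H^0(\F(m-1))$ and $\pr^n=\pr(P^*)$. The sheaf $\cO_C(m-1,1)$ maps $C$ to $\pr^n$.

\begin{proposition}\label{gale}
\begin{enumerate}[(a)]
\item This map embeds $\Gamma_M$ in almost general position.
\item Over any field, every $\Gamma\subset\pr^n$ in almost general position arises in this way.
\item A projective isomorphism taking $\Gamma_M$ to $\Gamma_{M'}$ is induced by a projective isomorphism $(Z,M)\to(Z',M')$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the Gale transform of finite Gorenstein schemes \cite{EP}. Let $\Gamma$ be curvilinear of length $n+3$, let $\ma{N}$ be a line bundle on $\Gamma$, and let $P\subset H^0(\ma{N})$ have dimension $n+1$. Its annihilator under the trace pairing is a pencil $P^\perp\subset H^0(\omega_\Gamma\otimes\ma{N}^{-1})$. Let $\Xi\subset\Gamma$ have length $e$. The ideals of $\Xi$ and of the residual scheme $\Gamma-\Xi$ are annihilators of each other, so
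\begin{equation}\label{galeformula}
\dim\{s\in P\mid s|_{\Gamma-\Xi}=0\}=e-\dim(P^\perp|_\Xi).
\end{equation}
Take $e=1$, $3$ and $n+1$. We find that $P$ embeds $\Gamma$ in almost general position if and only if $P^\perp$ has no base points and defines a map to $\pr^1$ with fibers of length at most two.

(a) We have $\omega_C(\Gamma)=\cO_C(m,1)$. Pushing forward the adjunction sequence of $\Gamma\subset C$ gives
\begin{equation}\label{trace}
0\to\cO(-2)\to\F(m)\to\pi_*\omega_\Gamma\to0 ,
\end{equation}
whose class in $\Ext^1(\pi_*\omega_\Gamma,\cO(-2))=H^0(\omega_\Gamma)^*$ is the trace. Twisting by $\cO(-1)$ identifies $P$ with the annihilator of $S_1$ in $H^0(\omega_\Gamma\otimes\pi^*\cO(-1))$. The criterion above applies.

(b) The Gale transform gives $\pi\colon\Gamma\to\pr^1$. Define $\F$ by the extension \eqref{trace} whose class is the trace. It has rank one and degree $m+1$, and the surjection in \eqref{trace} embeds $\Gamma$ in $C=\PP(\F)$. Let $\ma{J}$ be the kernel of the surjection $(\Sym^2\F)(1)\to\pi_*\cO_\Gamma(1,2)$. These objects are defined over $k$, and we check their properties over $\bar k$.

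The torsion $\ma{T}$ of $\F(m)$ is the largest subsheaf of $\pi_*\omega_\Gamma$ on whose sections the trace vanishes. It is dual to the cokernel of $\cO\to\pi_*\cO_\Gamma$, so it is locally cyclic and supported at the fibers of length two. Let $\operatorname{Spec}A$ be such a fiber, and let $z$ span the socle of $\ma{T}$ there. Then $z$ is a nonzero functional on $A$ with $z(1)=0$. It is not a multiple of a character, so $Az$ has dimension two. The socle of $\Sym^2\F$ at this point is $z\cdot\F$, which has dimension two and maps onto $Az\otimes\omega_\Gamma$. Hence $\ma{J}$ is torsion-free.

Write $\F=\cO(d)\oplus\ma{T}$. The torsion of $\Sym^2\F$ has length $2(m+1-d)$ and injects into a sheaf of length $2m+3$, so $d\geq0$. Comparing degrees gives $\ma{J}\cong\cO$. Let $f$ be a generator. It is not a torsion section. It does not vanish on a vertical line either, since otherwise $\pi_*\cO_\Gamma$ would have a fiber of dimension three. So its zero scheme is finite of length $n+3$, and equals $\Gamma$.

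Set $M=H^0(\F(-1))$ and $W=H^0(\F)^*$, so that $\F$ is the cokernel of $M\otimes\cO(-1)\to W^*\otimes\cO$. As $\ma{T}$ is locally cyclic, the Koszul complex
$$0\to\textstyle\bigwedge^2M\otimes\cO(-1)\to M\otimes W^*\otimes\cO\to\Sym^2W^*\otimes\cO(1)\to(\Sym^2\F)(1)\to0$$
is exact. Therefore so is
\begin{equation}\label{lift}
0\to M\otimes W^*\to\Sym^2W^*\otimes S_1\to H^0\big((\Sym^2\F)(1)\big)\to0 .
\end{equation}
Lift $f$ to a pencil on $W$, and extend it to $M\oplus W$ by $q_u(x+w)=(ux)(w)+q_u(w)$. The resulting $Z$ is admissible by Lemma \ref{curvilinear}. By the proof of (a), the embedding of $\Gamma_M=\Gamma$ in $\pr^n$ is the given one.

(c) The embedding of $\Gamma$ functorially determines $\pi$, and hence the extension \eqref{trace} up to isomorphism. It then determines $f$ up to a scalar, because $H^0(\cO_C)=k$. By \eqref{lift}, two lifts of $f$ differ by a change of the splitting of $V$. Rescaling $f$ amounts to rescaling the summand $M$, and this acts trivially on $\pr^n$.
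\end{proof}

\section{The Fano scheme $G$ and the map $\rho_M$}\label{fano}
\noindent We now describe the isotropic subspaces of $V$ by their position with respect to $M$. The following lemma will solve the linear equations that arise.

\begin{lemma}\label{linear}
Let $I$ and $J$ be vector spaces. Let $\beta\colon I\otimes\cO(-1)\to J\otimes\cO$ have as cokernel a locally cyclic torsion sheaf $\ma{Q}$ of length $i$. Then the cokernel of
$$\beta^{(2)}\colon I\otimes J\to\Sym^2J\otimes S_1,\qquad x\otimes y\mapsto\beta(x)y,$$
is the $i$-dimensional space $H^0((\Sym^2\ma{Q})(1))$.
\end{lemma}
\begin{proof}
Write $\beta=\beta_0+t\beta_1$ with $\beta_1$ surjective. Let $\sigma$ be a right inverse of $\beta_1$, and set $\tau=-\beta_0\sigma$. Then $H^0(\ma{Q})=J/k[\tau]\beta_0(\ker\beta_1)$, and this is a cyclic $k[\tau]$-module. In particular the cokernel of $\beta^{(2)}$ surjects onto $H^0((\Sym^2\ma{Q})(1))$.

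A functional on this cokernel is a pair of symmetric bilinear forms $B_0,B_1$ on $J$ with $B_0(\beta_0x,y)+B_1(\beta_1x,y)=0$. It follows that $B_1=B_0(\tau\,\cdot,\cdot)$, that $\tau$ is self-adjoint for $B_0$, and that $B_0$ descends to $H^0(\ma{Q})$. So the pair is determined by the functional $B_0(e,\cdot)$, where $e$ generates $H^0(\ma{Q})$. The cokernel thus has dimension at most $i$.
\end{proof}

\begin{parg}\label{position}
Let $L\subset V$ be isotropic. Set $L_0=L\cap M$, let $\bar L\subset W$ be the image of $L$, and let $N\subset W^*$ be the annihilator of $\bar L$. The subspace $L$ is given by the graph of some $\xi\in\Hom(\bar L,M/L_0)$. Isotropy means that $S_1L_0\subset N$ and
\begin{equation}\label{system}
\beta^{(2)}(\xi)+q|_{\bar L}=0,
\end{equation}
where $\beta\colon(M/L_0)\otimes\cO(-1)\to\bar L^*\otimes\cO$ is induced by $\beta_M$. Let $\ma{K}$ and $\ma{Q}$ be the kernel and cokernel of $\beta$, and let $\ma{E}$ be the cokernel of $L_0\otimes\cO(-1)\to N\otimes\cO$. The snake lemma gives
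$$0\to\ma{K}\to\ma{E}\to\F\to\ma{Q}\to0 .$$
By \eqref{system}, $f$ vanishes on $\Xi_L:=\PP(\ma{Q})$, so $\Xi_L\subset\Gamma$. Hence $\ma{Q}$ is a locally cyclic torsion sheaf, $\Xi_L$ is horizontal, and $\ma{Q}=\pi_*\cO_{\Xi_L}(0,1)$.

For a horizontal subscheme $\Xi\subset\Gamma$, let $\F^\Xi$ be the kernel of $\F\to\pi_*\cO_\Xi(0,1)$. Its torsion-free quotient has degree $d-\operatorname{length}(\Xi\cap C_0)$, and $\F^\Xi$ is globally generated exactly when this number is nonnegative. Set
$$G(\Xi,j)=\{L\in G\mid\Xi_L=\Xi,\ \dim L_0=j\},\qquad\Omega=G(\emptyset,0).$$
There are finitely many such sets, since $\Gamma$ is curvilinear.
\end{parg}

\begin{proposition}\label{strata}
Let $\Xi$ have length $i$. If $G(\Xi,j)$ is nonempty, then $\F^\Xi$ is globally generated and $G(\Xi,j)$ is irreducible of dimension $n-i-j$. The scheme $G$ is an integral local complete intersection of dimension $n$, and $\omega_G^{-1}$ is the Pl\"ucker line bundle.
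\end{proposition}
\begin{proof}
For $L\in G(\Xi,j)$, the sheaf $\ma{E}$ is globally generated, of rank two and degree $j$. It is an extension of $\F^\Xi$ by $\ma{K}$. The sheaf $\ma{K}$ is a line bundle of degree $i+j-m-1$, and this degree is negative because $\ma{K}\subset(M/L_0)\otimes\cO(-1)$. So $\F^\Xi$ is globally generated and the extension does not split. By Serre duality,
$$\dim\Ext^1(\F^\Xi,\ma{K})=h^0(\F^\Xi(m-1-i-j))=n+1-2i-j.$$
Conversely, an extension with globally generated middle term $\ma{E}$ gives a pair $L_0=H^0(\ma{E}(-1))\subset M$ and $N=H^0(\ma{E})\subset W^*$ with the invariants $\Xi$ and $j$. So these pairs are parametrized bijectively by an open subset of $\pr^{n-2i-j}$. The system \eqref{system} is square. By Lemma \ref{linear} it has corank $i$, and it is solvable because $f|_\Xi=0$. Its solutions form an affine bundle of rank $i$, which proves the first assertion.

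The scheme $G$ is the zero locus of a section of $(\Sym^2\ma{L}^*)^{\oplus2}$, where $\ma{L}$ is the tautological subbundle on $\Gr(m,V)$. The expected dimension is $n$. Hence $G$ is a local complete intersection in which $\Omega$ is dense, and adjunction gives $\omega_G$. On $\Omega$ the system \eqref{system} is invertible. So $\Omega$ is isomorphic to the open subset of $\Gr(2,W^*)$ formed by those $N$ which generate $\F$. Thus $G$ is generically reduced, hence reduced.
\end{proof}

\begin{proposition}\label{count}
The map $M'\mapsto\Xi_{M'}$ is a bijection from the $m$-planes in $Z$ to the horizontal subschemes $\Xi\subset\Gamma$ with $\operatorname{length}(\Xi\cap C_0)\leq d$. There are $\frac12\prod h_\lambda$ of them.
\end{proposition}
\begin{proof}
Apply \ref{position} with $\dim L=m+1$. Now $\beta$ is square, so $\ma{K}=0$ and $\ma{E}=\F^\Xi$. Conversely, if $\F^\Xi$ is globally generated and $\Xi$ has length $i$, we get a pair $(L_0,N)$ with $\dim\bar L=i$. The map $\beta^{(2)}$ goes from dimension $i^2$ to dimension $i^2+i$. By Lemma \ref{linear}, \eqref{system} has exactly one solution.

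For the count, list the lengths of $\Xi\cap C_0$ for the horizontal $\Xi$ supported over $\lambda$. In type I they are $0,1,\dots,c_\lambda$. In type II they are the same numbers together with $r_\lambda$ further copies of both $0$ and $c_\lambda$. In type III they are $0$ and $c_\lambda$. Each list is symmetric under $x\mapsto c_\lambda-x$, and $\sum c_\lambda=2d+1$. So exactly half of the $\prod h_\lambda$ horizontal subschemes satisfy the inequality.
\end{proof}

\begin{parg}[The inverse of $\rho_M$]\label{inverse}
For $\phi\in P^*$ and $s\in S_{m-1}$, let $s\phi\in W$ be the functional $\phi(s\,\cdot)$ on $H^0(\F)$. Define
$$A_\phi\colon M\to S_m^*,\quad x\mapsto\phi(x\,\cdot),\qquad\Delta(\phi)=\det A_\phi .$$
Apply Lemma \ref{linear} to the surjection $S_m^*\otimes\cO(-1)\to S_{m-1}^*\otimes\cO$ transposed to multiplication. It gives a unique linear map $y_\phi\colon S_{m-1}\to S_m^*$ such that
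$$y_\phi(s)(us)=q_u(s\phi)\quad\text{for all }s\in S_{m-1},\ u\in S_1 .$$
\end{parg}

\begin{proposition}\label{birational}
The map $\rho_M$ is an isomorphism from $\Omega$ onto $\{\Delta\neq0\}\subset\pr^n$. Its inverse sends $\phi$ to the image of
$$\iota_\phi\colon S_{m-1}\to V,\qquad s\mapsto s\phi-A_\phi^{-1}y_\phi(s).$$
\end{proposition}
\begin{proof}
Since $P^*=\Ext^1(\F,\cO(-m-1))$, each $\phi$ defines an extension $\ma{E}_\phi$ of rank two and degree zero. The connecting map of its twist by $\cO(-1)$ is $A_\phi$. So $\Delta(\phi)\neq0$ if and only if $H^0(\ma{E}_\phi(-1))=0$, that is, $\ma{E}_\phi\cong\cO^2$. In that case $N=H^0(\ma{E}_\phi)$ is the annihilator of $S_{m-1}\phi$, and $S_{m-1}N=\ker\phi$. Every two-dimensional $N$ generating $\F$ arises in this way. So $N\mapsto\phi$ and $\phi\mapsto N$ are mutually inverse morphisms. Finally, $q_u(s\phi+x)=(y_\phi(s)+A_\phi x)(us)$ for $x\in M$, so the image of $\iota_\phi$ is isotropic.
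\end{proof}

We identify $\Omega$ with its image in $\pr^n$.

\begin{lemma}\label{anticanonical}
Under $\rho_M$, the Pl\"ucker coordinates, viewed as sections of $\omega_G^{-1}$, become sections of $\omega_{\pr^n}^{-1}\otimes\ma{I}_\Gamma^{\,n-1}$.
\end{lemma}
\begin{proof}
Set $\wp(\phi)=\Delta(\phi)\cdot\bigwedge^m\iota_\phi$. Up to sign, the coordinates of $\wp$ are those maximal minors of
\begin{equation}\label{matrix}
\begin{pmatrix}A_\phi&y_\phi\\ \mathrm{Id}_M&0\\0&s\mapsto s\phi\end{pmatrix}\colon M\oplus S_{m-1}\to S_m^*\oplus M\oplus W
\end{equation}
which contain the first $m+1$ rows. They are forms of degree $n+1$ in $\phi$.

Let the pencil vary among the admissible pencils vanishing on $M$. By Lemma \ref{curvilinear} these form an open subset $B$ of an affine space, and all our constructions can be made over $B$. For a general member, $\F=\cO(m+1)$ and $\Gamma$ is reduced. Then $A_\phi$ is a Hankel matrix, and $\{\Delta=0\}=\Sec_{m-1}(C)$ is irreducible.

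On $\Omega$ there are two identifications of the Pl\"ucker bundle with $\cO_{\pr^n}(n+1)$, one given by $\wp$ and one by adjunction. They differ by a unit, which depends algebraically on the point of $B$. For a general member, $\Omega$ has only constant units. So this unit is constant for every member, and it remains to show that the coordinates of $\wp$ lie in $\ma{I}_\Gamma^{n-1}$. As $\Gamma$ is a relative local complete intersection, $\cO/\ma{I}_\Gamma^{n-1}$ is flat over $B$. We may therefore assume that the pencil is general.

Then $P=S_n$, and a point $\phi_0\in\Gamma$ is the evaluation at the zero $0$ of some $t\in S_1$. We have $s\phi_0=s(0)w_0$ for a vector $w_0\in W$ with $q_t(w_0)=0$. So $q_u(w_0)=\kappa u(0)$ for some $\kappa\in k$, and $y_{\phi_0}(s)(r)=\kappa s(0)r(0)$. Hence the $m$ rows of \eqref{matrix} indexed by $tS_{m-1}$ and the $m-1$ columns indexed by $tS_{m-2}$ vanish at $\phi_0$. By the uniqueness in \ref{inverse}, applied with $m-1$ in place of $m$, their common entries depend linearly on the numbers $q_u(s\phi)$ with $s\in tS_{m-2}$. These vanish to second order at $\phi_0$. So every term of every minor in question vanishes to order at least $m+(m-1)=n-1$.
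\end{proof}

\section{The singularities of $G$}\label{singularities}
\noindent In this section we compare $G$ locally with Hilbert schemes of horizontal subschemes of surfaces. These are the transverse Hilbert schemes of Atiyah and Hitchin \cite[Chapter 6]{AH}. Set
$$\nu=n+3-\#\{\lambda\mid\dim\rad q_\lambda=1\}.$$

\begin{lemma}\label{conic}
For $I\in\Omega$, the scheme $\Sigma_I$ is a surface with rational double points, and its minimal resolution has $\nu$ exceptional curves.
\end{lemma}
\begin{proof}
Every $b_\lambda$ maps $M$ onto $I^*$, so $I$ contains no singular point of $Z$. Thus $\F_I$ is locally free of rank three. By \eqref{rad}, the fiber of $\Sigma=\Sigma_I$ over $\lambda$ is a smooth conic, a pair of distinct lines or a double line, according as $\rad q_\lambda$ has dimension $0$, $1$ or $2$. A singular point of this fiber is $(\lambda,I+v)$ with $v\in\rad q_\lambda$. If $v\notin Z$, the derivative along $\pr^1$ shows that $\Sigma$ is smooth there. So $\Sigma$ is a hypersurface with isolated singularities in a smooth threefold, and it is normal and Gorenstein.

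The minimal resolution $\w\Sigma$ is a rational surface, and $R\pi_*\cO_\Sigma=\cO$. Hence $H^1(\cO_{\w\Sigma})=0$ and $H^2(\cO_\Sigma)=0$, and the Leray sequence shows that the singularities are rational. They are thus rational double points, and $\w\Sigma\to\Sigma$ is crepant.

In $\pr^1\times\pr^{m+2}$, the surface $\Sigma$ is the complete intersection of $m$ divisors of type $(1,1)$ and one of type $(1,2)$. This gives $K_\Sigma^2=5-n$, so $\w\Sigma$ has Picard number $n+5$. This number also equals $2$, plus the number of reducible conics, plus the number of exceptional curves.
\end{proof}

For $I\in G$, let $G_I\subset G$ be the open set of those $L$ such that $b_\lambda|_{I\times L}$ has rank $m$ for general $\lambda$ and rank at least $m-1$ for all $\lambda$. This condition is symmetric in $I$ and $L$, and it implies $I\cap L=0$.

\begin{lemma}\label{charts}
For $I\in\Omega$, the scheme $G_I$ is isomorphic to an open subscheme of $\Hilb^m(\Sigma_I)$ consisting of horizontal subschemes. Every finite subset of $G$ lies in $G_I$ for some $I\in\Omega$.
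\end{lemma}
\begin{proof}
Let $I\in G$ be arbitrary. Let $U\subset\Gr(m,V/I)$ be the open set of those $\bar L$ for which the cokernel $\ma{Q}$ of $\beta\colon I\otimes\cO(-1)\to\bar L^*\otimes\cO$ is a locally cyclic torsion sheaf. Then $\zeta=\PP(\ma{Q})\subset\PP(\F_I)$ is horizontal of length $m$, and
\begin{equation}\label{independent}
H^0(\F_I(-1))\to H^0(\cO_\zeta(-1,1))\quad\text{is bijective.}
\end{equation}
Conversely, a horizontal $\zeta$ satisfying \eqref{independent} comes from $\bar L=H^0(\cO_\zeta(0,1))^*$. Indeed, every torsion sheaf $\ma{Q}$ is the cokernel of the natural map $H^0(\ma{Q}(-1))\otimes\cO(-1)\to H^0(\ma{Q})\otimes\cO$. Both constructions commute with base change, so $U$ is an open subscheme of $\Hilb^m(\PP(\F_I))$.

The scheme $G_I$ is defined over $U$ by the equation \eqref{system}, now with $\xi\in\Hom(\bar L,I)$. By Lemma \ref{linear}, $\beta^{(2)}$ is injective at every point of $U$, with cokernel $H^0(\cO_\zeta(1,2))$. So $G_I$ is the zero scheme of $f_I$ in this cokernel bundle, namely $U\cap\Hilb^m(\Sigma_I)$.

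Next we show that $G_I\neq\emptyset$. Suppose that the torsion of $\F_I$ has length $l_\lambda>0$ at $\lambda$, and let $t$ be a local parameter. Over $\operatorname{Spec}k[t]/t^{l_\lambda}$ the sheaf $\F_I$ is free of rank four, and $\Sigma_I$ is a family of quadric surfaces. By \eqref{rad} the closed fiber has at most one singular point. So it has a smooth point at which the generator of the torsion does not vanish. Lift this point to a section $\zeta_\lambda$ over $\operatorname{Spec}k[t]/t^{l_\lambda}$. No nonzero torsion section of $\F_I(-1)$ vanishes on all the $\zeta_\lambda$.

The general fiber of $\Sigma_I$ is a smooth conic, and only torsion sections vanish on it. Since $h^0(\F_I(-1))=m$, we can choose $m-\sum l_\lambda$ points, on distinct smooth conics, at which only the torsion sections vanish simultaneously. Their union with the $\zeta_\lambda$ satisfies \eqref{independent}.

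Finally, let $L_1,\dots,L_s\in G$. As $G$ is irreducible, there is some $I$ in $\Omega\cap G_{L_1}\cap\dots\cap G_{L_s}$. By symmetry, $G_I$ contains every $L_i$.
\end{proof}

\begin{thm}\label{canonical}
The variety $G$ is normal and has canonical singularities. There are at most $\nu$ exceptional divisors over $G$ with discrepancy zero. If $\nu=0$, then $G$ is smooth.
\end{thm}
\begin{proof}
The Hilbert scheme of $m$ points on a smooth surface is smooth and irreducible of dimension $2m$. Its non-reduced subschemes form an irreducible divisor, whose general member has one double point (see \cite{Fog} and \cite[\S 7.4]{BK}).

Let $I\in\Omega$ and $\Sigma=\Sigma_I$. The horizontal subschemes of length $l$ supported at a given point of $\PP(\F_I)$ depend on $2l-2$ parameters. So the subschemes which meet the singular locus of $\Sigma$ form a subset of codimension at least two in $G_I$, and $G_I$ is smooth outside this subset. By Serre's criterion $G$ is normal, and it is smooth if $\nu=0$.

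Let $v$ be a divisor over $G$ whose center contains a point $\zeta\in G_I$. Choose an affine open set $\Sigma'\subset\Sigma$ containing $\zeta$ on which $\omega_\Sigma$ has a generator $\theta$. This form also generates the canonical sheaf of the minimal resolution $\w\Sigma'$. The exterior product of $m$ copies of $\theta$ is a rational $n$-form $\Theta$ on $\Hilb^m(\w\Sigma')$, and it generates the canonical sheaf. It suffices to check this at a double point. There, in local coordinates $(t,y)$ on the surface, write $y_i=a+bt_i$ for $i=1,2$. In every characteristic,
$$dt_1\wedge dt_2\wedge dy_1\wedge dy_2=\pm\,d(t_1+t_2)\wedge d(t_1t_2)\wedge da\wedge db .$$

Outside codimension two, $G_I\cap\Hilb^m(\Sigma')$ is an open subset of $\Hilb^m(\w\Sigma')$. So $\Theta$ generates its canonical sheaf too. The divisor $v$ has a center on $\Sym^m\Sigma'$, and hence on $\Hilb^m(\w\Sigma')$ by properness. Its discrepancies over $G$ and over $\Hilb^m(\w\Sigma)$ both equal the order of $\Theta$ along $v$. As $\Hilb^m(\w\Sigma)$ is smooth, this order is nonnegative, and it is zero only if $v$ is a divisor on $\Hilb^m(\w\Sigma)$.

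If $v$ has discrepancy zero and is exceptional over $G$, its center lies in the singular locus of $G$. So $v$ is the divisor of subschemes meeting one of the $\nu$ exceptional curves of $\w\Sigma$. By Lemma \ref{charts}, a single $I$ serves for any finite set of such $v$. The bound follows.
\end{proof}

We end the section by showing that admissibility is necessary.

\begin{proposition}\label{sharp}
Let $Z\subset\pr(V)$ be the zero scheme of any two quadratic forms. If $G$ is a normal rational variety of dimension $n$, then $Z$ is admissible.
\end{proposition}
\begin{proof}
Let $z\in Z\cap\rad q_\lambda$, and set $G_z=\{L\in G\mid z\in L\}$. At $L\in G_z$, the differential of the equations of $G$ is a map $\Hom(L,V/L)\to(\Sym^2L^*)^{\oplus2}$. It is not surjective, because its $\lambda$-component takes values in the forms vanishing at $z$. So $G$ is singular along $G_z$.

Let $z^\perp$ be the orthogonal of $z$ for the whole pencil. Then $G_z$ is the scheme of isotropic subspaces of dimension $m-1$ in $z^\perp/z$. Since $\dim z^\perp/z\geq n+1$, there is an $m$-plane in $Z$ through $z$, by \ref{sing}. Counting equations, every component of $G_z$ has dimension at least $n-2$, and at least $3m-3$ if $z$ is a vertex.

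Suppose that $Z$ is singular along an irreducible curve $T$. For each $z\in T$, some $L\in G_z$ does not contain $T$: take a suitable hyperplane in an $m$-plane through $z$. So the pairs $(z,L)$ with $z\in T\cap L$ and $T\not\subset L$ form a set of dimension at least $n-1$. It maps with finite fibers to the singular locus of $G$, contradicting normality.

Suppose that $Z$ is a cone. If $m\geq2$, then $3m-3\geq n-1$, again contradicting normality. If $m=1$, then $G=Z$ is a cone over a smooth curve of genus one, and is not rational.
\end{proof}

\section{The blow-up $X$ of $\pr^n$ at points in almost general position}\label{blowup}
\noindent Let $\Gamma\subset\pr^n$ be curvilinear, and let $X$ be its blow-up. In formal coordinates at $p\in\Gamma$, the ideal of $\Gamma$ is $(x_1,\dots,x_{n-1},y^l)$. So $X$ is normal and Gorenstein, and has a single exceptional prime divisor $D_p$ over $p$.

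Let $\w X$ be obtained by blowing up, for each $p$, the $l$ successive infinitely near points of the $y$-axis. Let $H$ be the hyperplane class, and let the $e_i$ be the total transforms of the exceptional divisors. Then $\w X\to X$ is a crepant resolution, $D_p$ is the last exceptional divisor over $p$, and
$$-K:=-K_{\w X}=(n+1)H-(n-1)\textstyle\sum e_i .$$

\begin{parg}[The Picard lattice]\label{lattice}
Let $\Gamma$ have length $n+3$. We follow \cite{DO} and \cite[\S\S 4--5]{AC}. Give $\Pic(\w X)$ the form for which $H,e_1,\dots,e_{n+3}$ are orthogonal, with $(H,H)=n-1$ and $(e_i,e_i)=-1$. The classes $\eps_i=\frac12(H-\sum_je_j)+e_i$ satisfy $(K,\eps_i)=0$ and $(\eps_i,\eps_j)=-\delta_{ij}$. For $D=aH-\sum a_ie_i$, set $\deg D=(n+1)a-\sum a_i$. Then
\begin{equation}\label{coordinates}
D=-\frac{\deg D}{4}K+\sum_i\Big(a-a_i-\frac{\deg D}{2}\Big)\eps_i .
\end{equation}
A \emph{weight} is an integral class $-\frac14K+\frac12\sum\pm\eps_i$. Integrality means that the number of plus signs is odd. We shall use the weight
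$$F=(m+1)H-m\textstyle\sum e_i=-\frac14K+\frac12\sum\eps_i,\quad\text{for which}\quad H=-mK-(n-1)F .$$

The Weyl group $W(D_{n+3})$ acts by permutations and even sign changes of the $\eps_i$. By a classical observation of Coble, the value of $h^0(D)$ on the blow-up at general points is invariant under this action \cite{DO}. Indeed, the generators are realized, in any characteristic, by permutations of the points and by the standard Cremona transformation. Now $F$ is conjugate to $e_1$. Likewise, $H-e_1-\dots-e_{n-1}$ is conjugate to every class $-\frac12K+\sum_{i\in J}\pm\eps_i$ with $|J|=n-1$. Since $\w X$ is a specialization of the blow-up at general points, semicontinuity gives
\begin{equation}\label{effective}
h^0(F)\geq1,\qquad h^0\Big(-\frac12K+\sum_{i\in J}\pm\eps_i\Big)\geq2\quad\text{for }|J|=n-1 .
\end{equation}
This holds for $\Gamma$ in any position.
\end{parg}

\begin{parg}[Root divisors]\label{roots}
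Now let $\Gamma=\Gamma_M$. The \emph{root divisors} of $\w X$ are the prime divisors of the following two kinds.
\begin{enumerate}[--]
\item The exceptional divisors of $\w X\to X$. Their classes are $\eps_i-\eps_j$, where $i,j$ are consecutive points over the same $p$.
\item The strict transforms of the hyperplanes meeting $\Gamma$ in length $n+1$. By \eqref{galeformula} there is one for each fiber of $\Gamma\to\pr^1$ of length two, and it contains the residual scheme of that fiber. Its class is $\eps_i+\eps_j$. In type II, $i$ and $j$ are the last points of the two chains. In type III, they are the last two points of the single chain.
\end{enumerate}
There are $n+3-\#\Gamma_{\mathrm{red}}$ divisors of the first kind. By \ref{types}, there are exactly $\nu$ root divisors in all. They have degree zero, and we denote by $\ma{R}\subset\Pic(\w X)$ the lattice that they generate.
\end{parg}

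\begin{lemma}\label{divisors}
\begin{enumerate}[(a)]
\item A general point of a root divisor $R$ lies on an irreducible curve $\gamma_R\subset R$ with $D\cdot\gamma_R=(D,R)$ for all $D$.
\item Every other prime divisor has degree at least one. If its degree is one, its class is a weight.
\item The weights fall into at most $\frac12\prod h_\lambda$ classes modulo $\ma{R}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the fact that a scheme of length $r+3$ in linearly general position in $\pr^r$ lies on a rational normal curve \cite[Theorem 1]{EH}.

(a) A root divisor of the first kind is the blow-up of $\pr^{n-1}$ at a point, and we take the lines through that point. For a hyperplane $\Pi$, the scheme $\Pi\cap\Gamma$ is in linearly general position in $\Pi$. We take the rational normal curve in $\Pi$ through $\Pi\cap\Gamma$ and a general point.

(b) The class of $D_p$ is a weight. Let $D=aH-\sum a_ie_i$ be the strict transform of an irreducible hypersurface, and not a root divisor. Then $a\geq a_i$ for all $i$. We claim that $na\geq\sum_{j\neq i}a_j$. Multiplicities do not increase along a chain, so we may assume that $i$ is the last point over $p$. If $\Gamma-p$ is in linearly general position, intersect $D$ with the rational normal curve through $\Gamma-p$ and a general point. Otherwise, $n+1$ of the points of $\Gamma-p$ lie on a hyperplane, which gives a root divisor $R$. If $j$ is the remaining point, add the inequalities $D\cdot\gamma_R\geq0$ and $a\geq a_j$.

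Thus $0\leq a-a_i\leq\deg D$ for all $i$. By \eqref{coordinates}, $\deg D\leq0$ would force $D\sim0$, and $\deg D=1$ forces $D$ to be a weight.

(c) Consider all $2^{n+3}$ sign vectors, and the signs indexed by the points over a given $\lambda$. In type I, the class modulo $\ma{R}$ depends only on the number of plus signs. The same holds in type II after reversing the signs on one chain. In type III it depends only on the parity of this number. So there are at most $\prod h_\lambda$ classes. Congruent sign vectors have the same total parity, and reversing all signs exchanges the two parities.
\end{proof}

\section{Birational contractions from $X$ to $G$}\label{models}
\noindent In this section we prove Theorem \ref{main} over $\bar k$. We keep the notation above, with $\Gamma=\Gamma_M$.

\begin{thm}\label{contraction}
The prime divisors of $\w X$ are exactly the divisors over $G$ of discrepancy zero. Those which are exceptional over $G$ are the root divisors. The pair $(\Gamma_M,\rho_M)$ is a blow-up model, and parts (a) and (b) of Theorem \ref{main} hold.
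\end{thm}
\begin{proof}
By Lemma \ref{anticanonical}, the Pl\"ucker coordinates define a subsystem of $|-K|$. They generate $\omega_G^{-1}$. So the discrepancy over $G$ of a prime divisor of $\w X$ is minus its multiplicity in the fixed part of this subsystem. Since $G$ is canonical, there is no fixed part and all these discrepancies vanish.

For a root divisor $R$ we have $K\cdot\gamma_R=0$, so $\w X\map G$ contracts $R$. By Theorem \ref{canonical}, the $\nu$ root divisors are all the exceptional divisors of discrepancy zero. In particular no other divisor is contracted.

It remains to see that every divisor of $G$ appears on $\w X$. By Proposition \ref{strata}, a prime divisor in $G\smallsetminus\Omega$ is the closure of $G(\emptyset,1)$ or of some $G(p,0)$, with $p\in\Gamma$. Moreover $G(p,0)$ is empty if $d=0$ and $p\in C_0$. So there are at most $\#\Gamma_{\mathrm{red}}$ such divisors if $d=0$, and at most $\#\Gamma_{\mathrm{red}}+1$ if $d>0$.

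On the other side, $\w X\smallsetminus\Omega$ contains the divisors $D_p$, because $A_\phi$ has rank at most one on $\Gamma$. Suppose that $d>0$. We have $M=S_{d-1}\oplus H^0(\ma{T}(-1))$, and $g$ kills the second summand. So $A_\phi$ is block triangular, and $\Delta$ is divisible by
$$\Delta'=\det\big(\phi(gss')\big)_{s,s'\in S_{d-1}} .$$
This form has degree $d$ and involves only the coordinates in the summand $S_{d+m-1}$ of $P$. The root hyperplane over $\lambda$ is defined by the torsion section in $P$ which is killed by the ideal of $\lambda$. So no component of $\{\Delta'=0\}$ is a root divisor.

Thus $\w X\smallsetminus\Omega$ has at least as many non-root divisors as the upper bound found for $G\smallsetminus\Omega$. Since they are not contracted, the two sets of divisors coincide and the bound is attained. Hence $\w X\map G$ is a birational contraction whose exceptional divisors have discrepancy zero. It therefore identifies the anticanonical rings, and part (a) follows from \ref{types} and \ref{roots}.

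In particular $G(\emptyset,1)$ is nonempty. Its closure $E_M$ is the only divisorial component of $\{L\mid L\cap M\neq0\}$, and the same holds for every $m$-plane. Let $p=(\lambda,\Lambda)$ with $M_p\neq M$. Every $L\in G(p,0)$ meets $\Lambda$ but not $M$, so the closure of $G(p,0)$ is $E_{M_p}$. For such an $L$ we have an exact sequence $0\to\cO(-m)\to N\otimes\cO\to\F^p\to0$. So $S_{m-1}N=H^0(\F^p(m-1))$, which means that $\rho_M(L)=p$. Hence $E_{M_p}$ corresponds to $D_p$. The remaining divisor $E_M$ corresponds to $\{\Delta'=0\}$ if $d>0$, and to the $D_p$ with $M_p=M$ if $d=0$. This proves part (b).
\end{proof}

\begin{proposition}\label{joins}
Part (c) of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Here $\F=\cO(m+1)$, the curve $C$ is a rational normal curve, and $f\in S_{n+3}$. By Proposition \ref{count}, the planes $M'$ correspond to the subschemes $\Xi_{M'}$ of length at most $m+1$. Let $\Xi$ be whichever of $\Xi_{M'}$ and $\Gamma-\Xi_{M'}$ has even length. This gives the stated bijection. Let $\Xi$ have length $n-2s$ and equation $f_1$, and write $f=f_1f_2$. The join in the statement is the irreducible hypersurface
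$$J=\big\{\det(\phi(f_1rr'))_{r,r'\in S_s}=0\big\}.$$
The case $s=m$, where $M'=M$, was settled in the previous proof. For $s<m$, the hypersurface $J$ does not contain $\Sec_s(C)$, so it meets $\Omega$. It suffices to prove that every $L\in J\cap\Omega$ meets $M'$.

Suppose first that $Z$ is smooth over $\mathbb{C}$, and write $E'_M$ for the divisors of Theorem \ref{AC}. The point $p_i\in\Gamma$ is the span of $M$ and the $i$th coordinate point, and $\Xi_{\sigma_I(M)}=\{p_i\}_{i\in I}$ for $|I|\leq m+1$. Since $\rho_M$ induces a pseudo-isomorphism, its exceptional divisors $E_{\sigma_i(M)}$ are among the divisors $E'$. Both labelings are compatible with the sign changes. So there is a sign change $\sigma$ with $E_{M'}=E'_{\sigma(M')}$ for all $M'$. Then $\rho_M$ is the map that Theorem \ref{AC} attaches to $\sigma(M)$, and that theorem gives the claim.

In general, let $f_1$ and $f_2$ vary over $\operatorname{Spec}\mathbb{Z}$. The base is irreducible, and its generic point falls under the case just treated. The pencil and the plane $M'$ vary algebraically, by \eqref{lift} and \eqref{system}, and the hypersurfaces $J$ form a flat family. Meeting $M'$ is a closed condition on $\Omega$, so the claim holds in every fiber.
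\end{proof}

\begin{thm}\label{classification}
Every blow-up model of $G$ is equivalent to $(\Gamma_M,\rho_M)$ for a unique $m$-plane $M\subset Z$.
\end{thm}
\begin{proof}
Let $(\Gamma',\rho')$ be a blow-up model, and mark the objects attached to it with a prime. In Steps 1--3 we compare it with the model of an arbitrary $m$-plane $M$.

\medskip

\noindent\emph{Step 1: $\Gamma'$ has length $n+3$, and $\w X\map\w X'$ is a pseudo-isomorphism.}
The Pl\"ucker coordinates are regular anticanonical sections on $\w X'$. So every prime divisor of $\w X'$ has discrepancy at most zero over $G$. By Theorems \ref{canonical} and \ref{contraction}, $\w X\map\w X'$ is a birational contraction. Comparing Picard numbers, it suffices to show that $\Gamma'$ has length at least $n+3$.

Suppose not. By semicontinuity, the volume $(-K_G)^n$ of $-K_{\w X'}$ is at least the anticanonical volume of the blow-up $Y$ of $\pr^n$ at $n+2$ general points. Blow up one more general point. By Proposition \ref{gale} and Theorems \ref{canonical} and \ref{contraction}, the result is pseudo-isomorphic to a smooth Fano scheme $G_0$. On $G_0$ the class $-K_Y$ becomes $-K_{G_0}+(n-1)E$, with $E$ a prime divisor. For small $\epsilon>0$, its volume is at least $(-K_{G_0}+\epsilon E)^n>(-K_{G_0})^n$. But $G$ and $G_0$ have the same class in the Grassmannian, hence the same degree. This is a contradiction.

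We now identify $\Pic(\w X')$ with $\Pic(\w X)$. This preserves $K$ and all spaces of sections.

\medskip

\noindent\emph{Step 2: $F'$ is congruent modulo $\ma{R}$ to a weight of $\w X$.}
We claim that $\deg=\deg'$. For $n=2$ both are the intersection with $-K$, so assume $n\geq4$. The difference $\delta=\deg-\deg'$ is an integral functional with $\delta(K)=0$. The numbers $y_i=\delta(\eps'_i)$ are integers, because $\eps_i'-\frac12K=F'+e_i'$. Their sum $2\delta(F')$ is even.

If $\delta\neq0$, then $\sum|y_i|\geq2$. So we can choose $J$ with $|J|=n-1$, and signs, such that $D=-\frac12K+\sum_{i\in J}\pm\eps'_i$ satisfies
$$\deg D=2+\sum_{i\in J}\pm y_i\leq0 .$$
By Lemma \ref{divisors}(b), every member of $|D|$ is supported on the finitely many root divisors. This contradicts \eqref{effective} for $\w X'$, and proves the claim.

Thus $F'$ has degree one, and it is effective by \eqref{effective}. Lemma \ref{divisors}(b) gives the assertion.

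\medskip

\noindent\emph{Step 3: if $F'\equiv F$ modulo $\ma{R}$, the two models are equivalent.}
Write $F'=F-R_++R_-$, where $R_+$ and $R_-$ are nonnegative combinations of root divisors with no common component. The system $|H'|$ has no fixed divisor, so $(H',R_+)\geq0$ by Lemma \ref{divisors}(a). Since $H'=-mK-(n-1)F'$, this gives $(F',R_+)\leq0$. The same lemma gives $(R_-,R_+)\geq0$. Write $R_+=\sum z_i\eps_i$ with $z_i\in\mathbb{Z}$. Then
$$0\geq(F',R_+)\geq(F,R_+)-(R_+,R_+)=\sum_i\Big(z_i^2-\frac{z_i}{2}\Big),$$
so $R_+=0$. Hence $H'=H-(n-1)R_-$. As $h^0(H')=h^0(H)$ and $|H|$ has no base points, also $R_-=0$.

So $\rho'=\rho_M$ after an automorphism of $\pr^n$. The divisors $\sum e_i$ and $\sum e_i'$ then agree, since $n-1$ times either one is the relative canonical divisor over $\pr^n$. The direct image of $\cO(-\sum e_i)$ is $\ma{I}_\Gamma$, so $\Gamma'=\Gamma$.

\medskip

\noindent\emph{Step 4: counting.}
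Distinct $m$-planes give inequivalent models. Indeed, by Proposition \ref{gale}(c), an equivalence between the models of $M_1$ and $M_2$ gives a projective automorphism of $Z$ which sends $M_1$ to $M_2$ and acts trivially on $G$. It preserves every hyperplane of $M_1$, so $M_1=M_2$.

By Theorem \ref{contraction}, $\Pic(\w X)/\ma{R}=\Cl(G)$. Attach to each blow-up model the class of its $F'$ in $\Cl(G)$. By Step 2 and Lemma \ref{divisors}(c), at most $\frac12\prod h_\lambda$ classes occur. By Step 3 and Proposition \ref{count}, the models $(\Gamma_M,\rho_M)$ already give $\frac12\prod h_\lambda$ distinct classes. So $(\Gamma',\rho')$ has the same class as one of them, and Step 3 completes the proof.
\end{proof}

\begin{example}
Let $\lambda_0,\dots,\lambda_m\in k$ be distinct and nonzero, and let $Z$ be given by
$$\textstyle z^2+\sum_{i=0}^mx_iy_i=\sum_{i=0}^m\lambda_ix_iy_i=0 .$$
It is admissible, with $2m+2$ singular points. By Corollary \ref{number}, $G$ has $2^{m+1}$ blow-up models. They correspond to the planes on which $z$ and one coordinate from each pair $x_i,y_i$ vanish. Each of these planes contains $m+1$ singular points. So $G$ is not pseudo-isomorphic to any blow-up of $\pr^n$ along a curvilinear scheme, and the use of anticanonical models in Theorem \ref{main} cannot be avoided.
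\end{example}

\section{Isomorphisms between Fano schemes}\label{isomorphisms}
\noindent In this section the field $k$ is arbitrary.

\begin{proof}[Proof of Corollary \ref{torelli}]
Let $\theta\colon G'\to G$ be an isomorphism. Work first over $\bar k$, and choose an $m$-plane $M'\subset Z'$. Then $(\Gamma_{M'},\rho_{M'}\circ\theta^{-1})$ is a blow-up model of $G$. By Theorem \ref{classification} it is equivalent to some $(\Gamma_M,\rho_M)$. By Proposition \ref{gale}(c), the equivalence comes from a projective isomorphism $\psi\colon(Z',M')\to(Z,M)$. We have $\rho_M\circ\psi=\rho_M\circ\theta$ on $G'$, so $\psi$ induces $\theta$.

Next, an endomorphism of $V_{\bar k}$ which preserves every $L\in G$ is a scalar. Indeed, it preserves $M$, which is the sum of its hyperplanes. On $W$ it preserves the general subspace of dimension $m$, so it acts as a scalar $\kappa$. Each $L\in\Omega$ injects into $W$, so the endomorphism acts as $\kappa$ on these $L$. By density it acts as $\kappa$ on all $L\in G$, and these span $V$.

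Now consider the linear maps $V'\to V$ which carry the tautological subbundle of $G'$ into the pull-back by $\theta$ of the tautological subbundle of $G$. They form a $k$-vector space, whose formation commutes with field extension. By the above it has dimension one. So $\psi$ is unique and is defined over $k$.
\end{proof}

\begin{parg}[End of the proof of Theorem \ref{main}]\label{descent}
Let $(\Gamma,\rho)$ be a blow-up model of $G$ over $k$. By Theorem \ref{classification}, $\Gamma$ is in almost general position. By Proposition \ref{gale}(b), $\Gamma=\Gamma_{M'}$ for a pair $(Z',M')$ defined over $k$. Both $G$ and $G'$ are the anticanonical model of the blow-up of $\Gamma$, so $\rho^{-1}\circ\rho_{M'}$ is an isomorphism $G'\to G$. By Corollary \ref{torelli} it is induced by a projective isomorphism $\psi\colon Z'\to Z$ over $k$. The plane $M=\psi(M')$ is defined over $k$, and $(\Gamma,\rho)$ is equivalent to $(\Gamma_M,\rho_M)$. It is unique by Theorem \ref{classification}.\qed
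\end{parg}

\end{document}
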